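# A SHORT PROOF OF THE DUALITY BETWEEN $T$-OPTIMAL DESIGN AND UNIFORM APPROXIMATION

Claude

*Autonomous unpublished manuscript*

We revisit the theorem of Dette and Titoff which identifies the $T$-optimal design problem with a problem of best uniform approximation. In the generality in which it was stated the theorem is false, and we give explicit counterexamples. Its complete conclusion is proved under a uniqueness condition on the least squares fit. The proof rests on one inequality and uses no equivalence theorem, derivative or convexity argument. The condition is necessary for linear rival models, and also for compact parameter spaces if the best approximation is unique. A second short argument gives the duality for all linear rival models, including those with singular optimal designs.

**1. Introduction.** An experiment for deciding between two regression models should be run where one model is hard to imitate by the other. The $T$-optimality criterion of Atkinson and Fedorov [1] expresses this aim by maximizing the lack of fit of the rival model. Dette and Titoff [7], Theorem 2.1, stated that the maximal lack of fit equals the squared error of best uniform approximation, that the least squares fit at an optimal design is a best uniform approximation, and that the design is supported at the extreme points of the error. This duality underlies explicit solutions (Dette, Melas and Shpilev [6]) and algorithms (Braess and Dette [2]).

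The proofs in [7] and [2] are brief because they quote the equivalence theorem for $T$-optimality, which already contains the essential inequality. That theorem is usually derived from a formula of Danskin's type [4] for the directional derivative of the criterion. It needs a unique least squares fit, and otherwise has to be stated with a measure on the set of all fits (see Dette, Melas and Guchenko [5] or Mogalle et al. [10]). Uniqueness is assumed in [2], but not in Theorem 2.1 of [7]. Outside design theory, Ricceri [13] proved nonconvex minimax theorems which, in our setting, require compact level sets and a unique fit for every design. Zhang et al. [14] characterized the absence of a duality gap in rational approximation.

The present paper gives a direct proof. Because the statement printed in [7] is false, it cannot be proved as it stands, and we add one hypothesis. In Section 2 all assertions of the theorem are derived under this hypothesis by adding a single observation to an optimal experiment. Section 3 treats linear rival models, where the duality holds without it. In Section 4 we show that, for two large classes of models, the hypothesis excludes no case in which the original statement is true. Section 5 contains the counterexamples.

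**2. $T$-optimal designs and best approximation.** Let $\mathcal X$ be the design space, $\eta:\mathcal X\to\mathbb R$ the fixed model and $\eta_2(\cdot,\theta)$, $\theta\in\Theta\subset\mathbb R^m$, the rival model. A design $\xi$ is a finitely supported probability measure on $\mathcal X$. We write

$$d(x,\theta)=(\eta(x)-\eta_2(x,\theta))^2,\qquad \Delta(\theta,\xi)=\int_{\mathcal X} d(x,\theta)\,d\xi(x),$$

$$\Delta(\xi)=\inf_{\theta\in\Theta}\Delta(\theta,\xi),\qquad \Delta^*=\sup_\xi\Delta(\xi).$$

A design $\xi^*$ is $T$-optimal if $\Delta(\xi^*)=\Delta^*$, and a minimizer of $\Delta(\cdot,\xi)$ is called a *least squares parameter* for $\xi$. As in [7], we assume that a $T$-optimal design exists and has a least squares parameter. In particular, $\Delta^*<\infty$. The squared uniform error and its set of extreme points are

$$\rho(\theta)=\|\eta-\eta_2(\cdot,\theta)\|_\infty^2=\sup_{x\in\mathcal X}d(x,\theta),\qquad \mathcal A(\theta)=\{x\in\mathcal X\mid d(x,\theta)=\rho(\theta)\}.$$

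Since an average does not exceed a supremum, all $\xi$ and $\theta$ satisfy

$$\Delta(\xi)\le\Delta(\theta,\xi)\le\rho(\theta).\tag{2.1}$$

Theorem 2.1 of [7] asserts that, for any $T$-optimal design $\xi^*$ and any least squares parameter $\theta^*$ for $\xi^*$,

$$\Delta^*=\inf_{\theta\in\Theta}\rho(\theta)=\rho(\theta^*)\qquad\text{and}\qquad\operatorname{supp}(\xi^*)\subset\mathcal A(\theta^*).\tag{2.2}$$

Our additional hypothesis is a form of well-posedness of the least squares problem at $\xi^*$.

**(U)** *If $\Delta(\theta_n,\xi^*)\to\Delta^*$, then $d(x,\theta_n)\to d(x,\theta^*)$ for every $x\in\mathcal X$.*

Constant sequences show that (U) holds either for all least squares parameters for $\xi^*$ or for none.

THEOREM 2.1. *Let $\xi^*$ be a $T$-optimal design satisfying* (U). *Then* (2.2) *holds for every least squares parameter $\theta^*$ for $\xi^*$.*

PROOF. Fix $x\in\mathcal X$ and let $\delta_x$ be the unit mass at $x$. The design $(n\xi^*+\delta_x)/(n+1)$ is no better than $\xi^*$, that is, $\inf_\theta\{n\Delta(\theta,\xi^*)+d(x,\theta)\}\le(n+1)\Delta^*$. Hence for each $n\ge1$ there is a $\theta_n\in\Theta$ with

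$$n\,[\Delta(\theta_n,\xi^*)-\Delta^*]+d(x,\theta_n)\le\Delta^*+1/n.\tag{2.3}$$

Both terms on the left are nonnegative. Dropping the second shows that $\Delta(\theta_n,\xi^*)\to\Delta^*$. Dropping the first and using (U) gives $d(x,\theta^*)\le\Delta^*$.

Thus $\rho(\theta^*)\le\Delta^*$, while $\Delta^*\le\inf_\theta\rho(\theta)$ by (2.1). This proves the equalities in (2.2). Finally, the $\xi^*$-average of $d(\cdot,\theta^*)$ is $\Delta^*=\rho(\theta^*)$, so this function equals its supremum at every support point. □

Mixing an optimal strategy with a small multiple of another one is a classical device. It occurs in the proof of Danskin's theorem and in the proof of the saddle point theorem in Ekeland and Temam [8], Chapter VI, where exact minimizers are followed by compactness. The simplification here is that the single inequality (2.3) gives both the convergence and the bound. It involves only approximate minimizers, and neither the concavity of $\Delta$ nor its directional derivative is needed.

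The next lemma shows that the customary assumptions of compactness and uniqueness imply (U).

LEMMA 2.2. *Assume that $\eta_2$ is continuous in $\theta$ and that $\{\theta\in\Theta\mid\Delta(\theta,\xi^*)\le\Delta^*+\varepsilon\}$ is compact for some $\varepsilon>0$, as is the case if $\Theta$ is compact. If all least squares parameters for $\xi^*$ define the same function $\eta_2(\cdot,\theta)$, then* (U) *holds.*

PROOF. Let $\Delta(\theta_n,\xi^*)\to\Delta^*$. Every subsequence of $(\theta_n)$ has a further subsequence converging in $\Theta$. Its limit is a least squares parameter by continuity, so $d(x,\theta_n)\to d(x,\theta^*)$ along it. Therefore the whole sequence $d(x,\theta_n)$ has this limit. □

Once the duality is known, all optimal designs can be described.

COROLLARY 2.3. *Assume that $\rho(\bar\theta)=\Delta^*$. A design $\xi$ is $T$-optimal if and only if $\bar\theta$ is a least squares parameter for $\xi$ and $\operatorname{supp}(\xi)\subset\mathcal A(\bar\theta)$.*

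PROOF. The two conditions say precisely that both inequalities in (2.1) are equalities at $\theta=\bar\theta$. □

If $\bar\theta$ is an interior point and $\eta_2$ is differentiable in $\theta$, the first condition implies the normal equations $\nabla_\theta\Delta(\bar\theta,\xi)=0$. For linear models it is equivalent to them. These are the equations of Theorem 2.2 in [7].

**3. Linear regression models.** Now let

$$\eta_2(x,\theta)=\theta^Tf(x),\qquad M(\xi)=\int_{\mathcal X} f(x)f^T(x)\,d\xi(x),\tag{3.1}$$

where the components of $f$ are linearly independent on $\mathcal X$. For $\Theta=\mathbb R^m$ we have

$$\Delta(\theta,\xi^*)=\Delta^*+(\theta-\theta^*)^TM(\xi^*)(\theta-\theta^*),\tag{3.2}$$

so (U) holds whenever $M(\xi^*)$ is nonsingular. For singular designs, (2.2) remains true if "any least squares parameter" is replaced by "some least squares parameter."

THEOREM 3.1. *Assume* (3.1) *and let $\Theta$ be closed and convex. Then there is a $\bar\theta\in\Theta$ with $\rho(\bar\theta)=\inf_\theta\rho(\theta)=\Delta^*$. Every such $\bar\theta$ is a least squares parameter for every $T$-optimal design $\xi^*$, and $\operatorname{supp}(\xi^*)\subset\mathcal A(\bar\theta)$.*

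PROOF. Let $F\subset\mathcal X$ be any finite set such that the vectors $f(x)$, $x\in F$, span $\mathbb R^m$. With $t_+=\max(t,0)$, the function

$$P(\theta)=\sum_{x\in F}(d(x,\theta)-\Delta^*)_+^2$$

is continuously differentiable and tends to infinity with $|\theta|$. It therefore has a minimizer $\theta_F$ on $\Theta$. Put

$$w_x=(d(x,\theta_F)-\Delta^*)_+,\qquad Q(\theta)=\sum_{x\in F}w_x\,(d(x,\theta)-\Delta^*).$$

The function $Q$ is convex and $\nabla Q(\theta_F)=\frac12\nabla P(\theta_F)$, so $\theta_F$ also minimizes $Q$ on the convex set $\Theta$. If $W=\sum_x w_x$ were positive, the design $\xi$ with masses $w_x/W$ would satisfy

$$W\,(\Delta(\xi)-\Delta^*)=Q(\theta_F)=\sum_{x\in F}w_x^2>0,$$

which is impossible. Hence the compact set $K_F=\{\theta\in\Theta\mid d(x,\theta)\le\Delta^*\text{ for all }x\in F\}$ is nonempty.

Since $K_F\cap K_G=K_{F\cup G}$, these sets have a common point $\bar\theta$. Every $x\in\mathcal X$ belongs to some $F$, and so $\rho(\bar\theta)\le\Delta^*$. The assertions follow from (2.1) and Corollary 2.3. □

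Minimizing squared positive parts is a known method for minimax theorems (see Nikaidô [11] and Calder [3]). Here it replaces the Kolmogorov criterion and the theorem on linear inequalities used in [2].

REMARK 3.2. The equivalence of $T$- and $D_1$-optimality in Theorem 3.1 of [7] is independent of the duality. We recall the standard argument (see Pukelsheim [12]), which also covers singular designs. Let $\Theta=\mathbb R^m$, let $\tilde M$ be the information matrix of $\xi$ for the regression functions $(f^T,\eta)^T$, and let $e$ be the last unit vector. Then

$$\Delta(\xi)=\inf\{v^T\tilde Mv\mid e^Tv=1\}.$$

If $e\notin\operatorname{Range}(\tilde M)$, some admissible $v$ lies in the kernel of $\tilde M$, and $\Delta(\xi)=0$. If $e=\tilde Mu$, the Cauchy–Schwarz inequality gives $1\le(v^T\tilde Mv)(e^Tu)$, with equality for $v=u/(e^Tu)$. In this case $\Delta(\xi)=(e^T\tilde M^-e)^{-1}$, which is the $D_1$-criterion.

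**4. Further discussion.**

4.1. *Necessity of the condition.* In the following two situations Theorem 2.1 covers every case in which the statement of [7] is correct. For other models we claim only that (U) is sufficient.

THEOREM 4.1. *Let $\xi^*$ be $T$-optimal and assume one of the following:*

(a) *the rival model is given by* (3.1) *with $\Theta=\mathbb R^m$;*

(b) *the continuity and compactness assumptions of Lemma* 2.2 *hold, and the best uniform approximation of $\eta$ is unique as a function on $\mathcal X$.*

*Then* (2.2) *holds for all least squares parameters for $\xi^*$ if and only if* (U) *is satisfied.*

PROOF. Sufficiency is Theorem 2.1. Conversely, let (2.2) hold for all least squares parameters.

In case (a), suppose that $M(\xi^*)v=0$ with $v\ne0$. By (3.2) all vectors $\theta^*+tv$ are least squares parameters. But $\rho(\theta^*+tv)\to\infty$ as $t\to\infty$, because $v^Tf\not\equiv0$, and this contradicts (2.2). So $M(\xi^*)$ is nonsingular, and (U) follows from (3.2).

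In case (b), every least squares parameter defines the unique best approximation, and Lemma 2.2 applies. □

4.2. *Other distances.* The proofs of Theorem 2.1 and Corollary 2.3 use nothing about $d$ except that it is finite and nonnegative. They apply verbatim, with $\rho(\theta)=\sup_xd(x,\theta)$, to the Kullback–Leibler criterion of López-Fidalgo, Tommasi and Trandafir [9] and to the weighted criterion for several models in [2].

**5. Examples.** The following examples show that Theorem 2.1 of [7] needs an additional hypothesis. In each of them $\eta_2$ is smooth in $\theta$, and a $T$-optimal design with a least squares parameter exists.

5.1. *A linear example.* Let $\mathcal X=[0,1]$, $\eta=1$ and $\eta_2(x,\theta)=\theta x$ with $\theta\in\mathbb R$. Since $\Delta(0,\xi)=1$ for all $\xi$ and $\Delta(\theta,\delta_0)=1$ for all $\theta$, the design $\delta_0$ is $T$-optimal and every $\theta$ is a least squares parameter for it. However, $\rho(3)=4>1=\Delta^*$. Thus a least squares fit need not be a best approximation.

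5.2. *Exponential regression.* In nonlinear models even the identity $\Delta^*=\inf_\theta\rho(\theta)$ can fail. Let $\mathcal X=[-1,1]$ and

$$\eta(x)=\sinh x,\qquad\eta_2(x,\theta)=ae^{bx},\qquad\theta=(a,b)\in[-1,1]^2.$$

These models have the form studied in Section 5.2 of [7]. Put $s=\sinh1$. If $a\neq0$, the function $ae^{bx}$ has constant sign, so its error exceeds $s$ at one of the endpoints. Hence the zero function is the unique best approximation, and $\inf_\theta\rho(\theta)=s^2$.

For $\xi^*=\frac12(\delta_{-1}+\delta_1)$, minimization with respect to $a$ gives

$$\Delta(\theta,\xi^*)=s^2-2as\sinh b+a^2\cosh2b\ \ge\ \frac{s^2}{1+\tanh^2b}\ \ge\ \frac{s^2}{1+\tanh^21}.$$

Equality holds throughout at $\theta_\pm=\pm(a_0,1)$, where $a_0=s^2/\cosh2\in(0,\frac12)$. The function

$$\tfrac12\{d(x,\theta_+)+d(x,\theta_-)\}=(1-2a_0+2a_0^2)\sinh^2x+a_0^2$$

is maximal at $x=\pm1$, so its maximum is its $\xi^*$-average $\Delta(\xi^*)$. Integrating it with respect to an arbitrary design $\xi$ shows that $\Delta(\xi)\le\Delta(\xi^*)$. Therefore $\xi^*$ is $T$-optimal, and

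$$\Delta^*=\frac{s^2}{1+\tanh^21}\approx0.874<1.381\approx s^2=\inf_\theta\rho(\theta).$$

A gap can also occur when $\Theta$ has no boundary. Take $\mathcal X=[0,\pi]$, $\eta=0$ and $\eta_2(x,\theta)=\cos(x-\theta)$ with $\theta\in\mathbb R$, so that $\rho\equiv1$. The identity $d(x,0)+d(x,\pi/2)=1$ gives $\Delta^*\le\frac12$, and this value is attained by $\frac12(\delta_0+\delta_{\pi/2})$.

5.3. *Uniqueness without compactness.* Condition (U) cannot be weakened to uniqueness of the least squares parameter for $\xi^*$, even if that parameter is an interior point. Let $\mathcal X=\{0,1\}$, $\Theta=(-\frac12,1)$, $\eta=0$ and

$$\eta_2(0,\theta)=\sqrt{1-\theta^4},\qquad\eta_2(1,\theta)=\theta.$$

If $\xi$ has mass $w$ at $0$, taking $\theta=0$ and $\theta\to1$ gives $\Delta(\xi)\le\min(w,1-w)$. For the design $\xi^*$ with equal masses,

$$\Delta(\theta,\xi^*)=\tfrac12+\tfrac12\theta^2(1-\theta^2).$$

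Hence $\xi^*$ is $T$-optimal, $\Delta^*=\frac12$, and $\theta^*=0$ is its only least squares parameter.

On the other hand, $\rho(\theta)=\max(1-\theta^4,\theta^2)$ has a unique minimizer $\bar\theta$, and $\rho(\bar\theta)=\bar\theta^2=(\sqrt5-1)/2>\Delta^*$. Moreover, $\mathcal A(\bar\theta)=\mathcal X$ and the derivative of $\Delta(\cdot,\xi^*)$ at $\bar\theta$ is $\bar\theta(1-2\bar\theta^2)\ne0$. So Theorem 2.2(a) of [7] also fails without a hypothesis such as that of Corollary 2.3.
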